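\documentclass{amsart}
\usepackage{mathptmx, amssymb, colonequals}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\to{\longrightarrow}
\def\rank{\operatorname{rank}}
\def\height{\operatorname{height}}
\def\frakp{\mathfrak{p}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\title[Rational singularities of Hankel determinantal rings]{A short proof that Hankel determinantal rings have rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca, Mostafazadehfard, Singh, and Varbaro showed that the ring defined by the size $t$ minors of a Hankel matrix of indeterminates has rational singularities in characteristic zero, and is $F$-rational in characteristic $p\ge t$. We give a short proof, using an elementary rank estimate and a single Frobenius splitting. The argument is the same for every prime $p$, and shows that the rings are $F$-regular, which answers a question of those authors.
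\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\FF$ be a field, and arrange indeterminates $x_1,\dots,x_{r+s-1}$ as the \emph{Hankel matrix}
\[
H\colonequals\begin{pmatrix}
x_1 & x_2 & \cdots & x_s\\
x_2 & x_3 & \cdots & x_{s+1}\\
\vdots & \vdots & & \vdots\\
x_r & x_{r+1} & \cdots & x_{r+s-1}
\end{pmatrix}.
\]
For $1\le t\le\min\{r,s\}$, the size $t$ minors of $H$ generate an ideal $I_t(H)$, and the quotient
\[
R\colonequals\FF[x_1,\dots,x_{r+s-1}]/I_t(H)
\]
is called a \emph{Hankel determinantal ring}. Its spectrum is the cone over a secant variety of a rational normal curve. Conca, Mostafazadehfard, Singh, and Varbaro proved that $R$ has rational singularities in characteristic zero, and is $F$-rational in characteristic $p\ge t$, \cite[Theorem~2.1]{CMSV}.

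We give a short proof of their theorem that needs no restriction on $p$, Theorem~\ref{theorem:main}. A relation among the rows of $H$ is a linear recurrence for the $x_i$, so it bounds the rank of other Hankel matrices with the same entries, Lemma~\ref{lemma:rank}. This bound shows that a certain Frobenius splitting descends to $R$, and preserves the minimal primes of a corner minor~$\Delta$. A high iterate of the splitting therefore absorbs a denominator $\Delta$. As $R_\Delta$ is regular, it follows that $R$ is $F$-regular. This also answers \cite[Question~4.8]{CMSV}; Singh and Zade \cite{Singh-Zade} recently treated the determinant of a square Hankel matrix, leaving the general case open.

The proof in \cite{CMSV} embeds $R$ in a polynomial ring by parametrizing the secant variety, finds the socle modulo a system of parameters, and computes coefficients of socle elements to show that the parameter ideal is tightly closed; these coefficients are the source of the hypothesis $p\ge t$. Raicu and Sam \cite[Theorem~4.1]{Raicu-Sam} and Chau and Kummini \cite{Chau-Kummini} prove rational singularities, though not $F$-rationality, by the Kempf--Weyman method, which computes direct images from a desingularization. Our argument needs no parametrization, socle, desingularization, or cohomology. As in \cite{CMSV}, characteristic zero is reached through Smith's theorem.

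Several ingredients are borrowed. The polynomial $f$ that defines the splitting, and the pigeonhole argument applied to it, come from the proof of $F$-purity in \cite[Theorem~4.1]{CMSV}, which is based on Fedder's criterion \cite{Fedder}. There, the order of vanishing of $f$ is obtained from Conca's results on products of determinantal ideals \cite{Conca}; Lemma~\ref{lemma:rank} replaces these. Seccia~\cite{Seccia}, following Knutson~\cite{Knutson}, studied the ideals preserved by this splitting, and the two compatibilities that we need can also be extracted from her work. The link between recurrences and Hankel ranks goes back to Kronecker. Passing from a compatibly split divisor to $F$-regularity is a standard device, used for Schubert varieties by Lauritzen, Raben-Pedersen, and Thomsen \cite{LRT}. Our contribution is to see that it applies to the divisor of $\Delta$, and that a rank count verifies its hypotheses.

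%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalities}
\label{section:generalities}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The ideal $I_t(H)$ depends only on $t$ and on the list of indeterminates, not on the shape of $H$, \cite[Lemme~2.3]{Gruson-Peskine}. We therefore take $H$ to be $t\times n$ with $t\le n$. When $t=1$ the ring $R$ is a field, so assume $t\ge2$. Write
\[
N\colonequals n+t-1,\qquad A\colonequals\FF[x_1,\dots,x_N],\qquad I\colonequals I_t(H),\qquad R\colonequals A/I.
\]
Over any field, $R$ is a normal domain of dimension $2t-2$; see \cite{Watanabe}, in particular Proposition~8, or Remark~\ref{remark:normal} below.

Let $\Delta$ be the upper left minor of $H$ of size $t-1$; it is nonzero in $R$ since $I$ is generated in degree $t$. We recall why the ring $R_\Delta$ is regular, cf.~\cite[Lemma~4]{Watanabe}. For $t\le j\le n$, the minor of $H$ on columns $1,\dots,t-1,j$ is the sum of $\Delta x_{t+j-1}$ and a polynomial in $x_1,\dots,x_{t+j-2}$. Thus $R_\Delta$ is a homomorphic image of the regular domain $\FF[x_1,\dots,x_{2t-2}]_\Delta$. The two rings have the same dimension, so they are isomorphic.

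Let $S$ be a domain of characteristic $p>0$, and $q$ a power of $p$. An additive map $\phi\colon S\to S$ is \emph{$q^{-1}$-linear} if $\phi(a^qb)=a\phi(b)$ for all $a,b\in S$. Such a map extends to each localization of $S$ by the rule $\phi(b/w^q)=\phi(b)/w$. If $S$ is finitely generated over a perfect field, it is \emph{strongly $F$-regular} when each nonzero element is sent to $1$ by some $q^{-1}$-linear map, for some $q$. It is then \emph{$F$-regular}, i.e., all ideals in all localizations of $S$ are tightly closed, \cite[Theorem~3.1]{HH}. An $F$-regular ring is \emph{$F$-rational}, as the latter asks this only of parameter ideals. We use two general results, \cite[Theorem~3.3]{HH} and \cite[Theorem~4.3]{Smith}:

\begin{theorem}[Hochster--Huneke]
\label{theorem:HH}
Let $S$ be a domain that is finitely generated over a perfect field of characteristic $p>0$, and let $c$ be a nonzero element with $S_c$ regular. If $\psi(c)=1$ for some $q=p^e$ and some $q^{-1}$-linear map $\psi\colon S\to S$, then $S$ is strongly $F$-regular.
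\end{theorem}

\begin{theorem}[Smith]
\label{theorem:smith}
Let $S$ be a finitely generated $\ZZ$-algebra such that $S/pS$ is $F$-rational for all but finitely many primes $p$. Then $S\otimes_\ZZ\FF$ has rational singularities for each field $\FF$ of characteristic zero.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rational singularities}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}
\label{theorem:main}
A Hankel determinantal ring over a field of characteristic zero has rational singularities. Over a field of any positive characteristic it is $F$-regular, and in particular $F$-rational.
\end{theorem}

The proof uses the square Hankel matrices
\[
U\colonequals(x_{i+j-1})_{1\le i,j\le\lceil N/2\rceil}
\qquad\text{and}\qquad
V\colonequals(x_{i+j})_{1\le i,j\le\lfloor N/2\rfloor}.
\]
Their sizes add up to $N$, and one of the two does not involve $x_N$.

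\begin{lemma}
\label{lemma:rank}
Specialize $x_1,\dots,x_N$ to elements of a field in such a way that $\rank H<t$. Then
\[
\rank U+\rank V\ \le\ 2t-2,
\]
and the inequality is strict if $\Delta$ specializes to $0$.
\end{lemma}

\begin{proof}
A linear dependence among the first $k$ rows of $H$ is a nontrivial recurrence
\begin{equation}
\label{equation:recurrence}
b_1x_i+b_2x_{i+1}+\cdots+b_kx_{i+k-1}\ =\ 0\qquad\text{for }\ 1\le i\le n.
\end{equation}
In a Hankel matrix formed from consecutive terms of $x_1,\dots,x_{n+k-1}$, any $k$ consecutive rows satisfy this same relation. These relations are shifts of one another, hence independent, so the matrix has rank at most $k-1$. The case $k=t$ shows that $U$ and $V$ each have rank at most $t-1$.

Suppose $\Delta=0$. We claim that the first $t-1$ rows of $H$ are dependent. Take a recurrence~\eqref{equation:recurrence} with $k=t$. If $b_t=0$, the claim is clear. Otherwise the recurrence puts every column of $H$ in the span of the first $t-1$ columns, and the claim follows from $\Delta=0$. The case $k=t-1$ now shows that whichever of $U,V$ avoids $x_N$ has rank at most $t-2$.
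\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
First let $\FF$ be perfect, of characteristic $p>0$. The monomials with all exponents less than $p$ form a basis for $A$ over $A^p$. Let $\Phi\colon A\to A$ be the $p^{-1}$-linear map that sends $(x_1\cdots x_N)^{p-1}$ to $1$ and the other basis elements to $0$. Set
\[
f\colonequals\det U\cdot\det V
\qquad\text{and}\qquad
\phi(a)\colonequals\Phi(f^{p-1}a).
\]
The lexicographic initial term of the form $f$ is the product of the two main diagonals, namely $x_1x_2\cdots x_N$. Since $\Phi$ kills all monomials of degree $N(p-1)$ other than $(x_1\cdots x_N)^{p-1}$, we have $\phi(1)=1$.

Let $Q$ be either $I$, or the preimage in $A$ of a height one prime of $R$ containing $\Delta$. Its height $d$ is $N-(2t-2)$ in the first case, and $N-(2t-3)$ in the second. In both cases, Lemma~\ref{lemma:rank} says that the coranks of $U$ and $V$ over the residue field of $A_Q$ add up to at least~$d$. After invertible row operations over $A_Q$, the two matrices thus have between them at least $d$ rows with entries in $QA_Q$, so $f\in Q^dA_Q$. As $QA_Q$ is generated by $d$ elements, the pigeonhole principle yields
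\[
f^{p-1}Q\ \subseteq\ Q^{d(p-1)+1}A_Q\ \subseteq\ Q^{[p]}A_Q,
\]
where $Q^{[p]}$ is generated by the $p$-th powers of the elements of $Q$. Applying $\Phi$ gives
\[
\phi(Q)\ \subseteq\ QA_Q\cap A\ =\ Q.
\]
Hence $\phi$ induces a $p^{-1}$-linear map on $R$ that preserves each height one prime containing~$\Delta$. Extend this map to the fraction field of $R$.

Choose $q=p^e$ greater than the valuation of $\Delta$ at each of these finitely many primes. If~$\frakp$ is one of them, and $\pi$ generates the maximal ideal of $R_\frakp$, then
\[
\phi^e(\Delta^{-1}R)\ \subseteq\ \phi^e(\pi^{1-q}R_\frakp)\ =\ \pi^{-1}\phi^e(\pi R_\frakp)\ \subseteq\ R_\frakp.
\]
At any other height one prime $\frakp$, the containment $\phi^e(\Delta^{-1}R)\subseteq R_\frakp$ holds because $\Delta$ is a unit. Since $R$ is normal, it is the intersection of the rings $R_\frakp$, so
\[
\psi(a)\colonequals\phi^e(a/\Delta)
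\]
defines a $q^{-1}$-linear map $R\to R$. It satisfies $\psi(\Delta)=1$, and $R_\Delta$ is regular, so $R$ is strongly $F$-regular by Theorem~\ref{theorem:HH}.

For an arbitrary field $\FF$ of characteristic $p$, the extension of domains $R\subseteq R\otimes_\FF\overline{\FF}$ is faithfully flat, and remains so after localizing $R$. Ideals are therefore contracted from the larger ring, where they are tightly closed, so $R$ is $F$-regular. The assertion in characteristic zero follows from Theorem~\ref{theorem:smith}, applied to $\ZZ[x_1,\dots,x_N]/I_t(H)$.
\end{proof}

\begin{remark}
\label{remark:normal}
For completeness, we derive the quoted fact that $R$ is a normal domain of dimension $2t-2$. All that is needed is the theorem of Eagon and Northcott \cite{Eagon-Northcott}: if the maximal minors of a $t\times n$ matrix over $A$ generate a proper ideal of height at least $n-t+1$, then equality holds and the quotient is Cohen-Macaulay.

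Use induction on $t$, the case $t=1$ being clear. The maximal minors of the first $t-1$ rows of $H$ then generate a prime $P$ of height $n-t+2$. It contains $I+\Delta A$, and the claim in the proof of Lemma~\ref{lemma:rank} shows that it is the radical of this ideal. Hence $\height I\ge n-t+1$, and $R$ is Cohen-Macaulay of dimension $2t-2$. As $P/I$ has height one, $R_\Delta$ also has dimension $2t-2$, so it is regular by the argument in Section~\ref{section:generalities}. By symmetry, so is $R_{\Delta'}$, for $\Delta'$ the lower right minor of size $t-1$. Setting $x_{n+1}=1$ and the other $x_i$ to $0$ shows that $\Delta'\notin P$. Thus $R$ is regular in codimension one, and hence normal. Being positively graded over $\FF$, it is a domain.
\end{remark}

The theorem of Chau and Kummini \cite{Chau-Kummini} applies to every matrix of linear forms that is \emph{$1$-generic}, i.e., that acquires no zero entry under invertible scalar row and column operations. Lemma~\ref{lemma:rank} is special to Hankel matrices, so our method does not settle the following:

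\begin{question}
Over an algebraically closed field of positive characteristic, do the maximal minors of a $1$-generic matrix always define an $F$-rational ring?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
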